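\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}_{\ell,u}}
\newcommand{\Pro}{\mathsf{P}}
\newcommand{\Exp}{\mathsf{E}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of the asymptotic optimality of ordering sampling rules
for sequential anomaly identification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the sequential identification of the anomalous sources among several
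independent data streams, when the number of observations per unit of time is
limited. An ordering sampling rule spends this budget on the sources whose
current classification has the weakest support. Tsopelakos and Fellouris showed
that such rules minimize the expected stopping time, to first order, as the
error probabilities vanish. Their proof needs moments of an order that grows
exponentially with the number of sources sampled at once. We give a short proof
that needs only finite Kullback--Leibler numbers and fewer conditions on the
design. It rests on one comparison inequality: an ordering rule decreases a sum
of exponentials of the log-likelihood ratios at least as fast as sampling with
the target probabilities does. We also correct the closed form of the target
probabilities in one boundary case.
\end{abstract}

\section{Introduction}\label{sec:intro}
Monitoring a collection of sensors, network links or frequency bands often
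requires deciding quickly which of them behave abnormally
\cite{tartakovsky}. With two hypotheses per data source, this is a sequential
multiple testing problem \cite{song}. If only some of the sources can be
observed at a time, the observer must also choose where to look, and the problem
becomes one of sequential design of experiments \cite{chernoff}.

Tsopelakos and Fellouris \cite{TFprob} formulated this problem with bounds on
the number of anomalies, two familywise error constraints, and a budget on the
average number of observations per unit of time. They obtained asymptotic
optimality with \textit{probabilistic} rules, which observe each source with a
target probability determined by the current estimate of the anomalous set.
Such rules were extended to composite hypotheses in \cite{TFM}. An
\textit{ordering} rule instead observes the sources with the least evidence.
The idea is due to Chernoff \cite{chernoff}, and rules of this type were
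analyzed in \cite{lalley,cohen,huang} under more restrictive assumptions.
Rules that observe one stream at a time are studied, for other criteria, in
\cite{xing}.

The general result for ordering rules is \cite[Proposition 4.2]{TFord}. It
allows heterogeneous sources, an unknown number of anomalies, and several
observations at a time. Its proof, the only one we know of, has two parts. A
backward induction over sets of sources shows that the estimate of the anomalous
set settles quickly. A second induction, over the number of sources sampled at
once, shows that the test statistics stay close to each other between suitable
stopping times. Each step of the second induction halves the order of the
available moments.

In this work we prove the same theorem by a direct argument, and under weaker
hypotheses. No moment beyond the first is needed, and the upper bounds that
\cite{TFord} imposes on the design are dropped. Consequently, the sets of
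sources that are always sampled in \cite{TFord} may be taken to be empty.

The proof is short because stopping early requires only that no statistic be
small. It does not require the statistics to be close, nor the sampling
frequencies to converge. Small statistics dominate a sum of negative
exponentials, and an ordering rule samples the largest terms of that sum. A
summation by parts (Lemma~\ref{lem:compare}) turns this remark into an
inequality, which we use twice. With indicator weights, it shows that the
estimate is wrong for a total time of finite mean
(Proposition~\ref{prop:cons}). With exponential weights, it gives a
supermartingale that forces the statistics to grow at the optimal rate
(Proposition~\ref{prop:growth}).

The tools are borrowed. Exponential moments of log-likelihood ratios were used
to prove consistency by Chernoff \cite{chernoff}. Exponential potentials were
combined with majorization by Peres, Talwar and Wieder \cite{PTW} for weighted
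balls-into-bins processes. Comparing the drift of a greedy rule with that of a
fixed allocation is the standard analysis of max-weight scheduling \cite{TE}.
Our contribution is the application of these devices to ordering rules. The
only result on anomaly identification that the proof imports is the error
control of the stopping rule, which holds for every sampling rule.

Section~\ref{sec:form} formulates the problem, and Section~\ref{sec:crit} gives
a lower bound and a criterion for attaining it. Section~\ref{sec:ord} defines
ordering rules and states the theorem, which is proved in
Sections~\ref{sec:cons} and~\ref{sec:ao}. Section~\ref{sec:comp} relates it to
earlier rules, and Section~\ref{sec:concl} concludes. The Appendix treats the
closed form of the target probabilities.

We write $[M]:=\{1,\ldots,M\}$, and $A\triangle D$ for the symmetric difference
of two sets. The relations $x\sim y$, $x\lesssim y$, $x\gtrsim y$ mean
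$\lim x/y=1$, $\limsup x/y\le1$, $\liminf x/y\ge1$, respectively. A random
sequence $x_n$ converges \textit{completely} to $x$ if
$\sum_n\Pro(|x_n-x|>\epsilon)<\infty$ for every $\epsilon>0$.

\section{Problem formulation}\label{sec:form}
There are $M$ independent sources. Source $i$ generates iid observations
$X_i(1),X_i(2),\ldots$ with density $f_{1i}$ if it is anomalous and $f_{0i}$
otherwise. The only distributional assumption is that the Kullback--Leibler (KL)
numbers satisfy
\begin{equation}\label{KL}
I_i:=\mathrm{KL}(f_{1i}\|f_{0i})\in(0,\infty),\qquad
J_i:=\mathrm{KL}(f_{0i}\|f_{1i})\in(0,\infty),\qquad i\in[M].
\end{equation}
The set $A$ of anomalous sources belongs to
$\cP:=\{D\subseteq[M]:\ell\le|D|\le u\}$, where $0\le\ell\le u\le M$, $\ell<M$
and $u>0$. The corresponding law and expectation are $\Pro_A$ and $\Exp_A$.
Randomization uses independent Uniform$[0,1]$ variables $\hat Z_n,\check Z_n$,
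$n\ge0$, which are independent of the data.

A \textit{sampling rule} $R$ specifies the set $R(n)\subseteq[M]$ observed at
each time $n\ge1$. The set $R(n+1)$ is measurable with respect to $\cF_n$, the
$\sigma$-algebra generated by the observations collected up to time $n$ and the
uniform variables of index at most $n$. Let $N_i(n)$ be the number of times that
source $i$ is observed up to time $n$. A \textit{policy} consists of a sampling
rule, an $\{\cF_n\}$-stopping time $T\ge1$ that is a.s.\ finite under every
$\Pro_A$, and an $\cF_T$-measurable decision $\Delta_T\in\cP$. Given
$\alpha,\beta\in(0,1)$ and $K\in(0,M]$, the class $\cC(\alpha,\beta,\ell,u,K)$
consists of the policies such that, for every $A\in\cP$,
\begin{gather}
\Pro_A(\Delta_T\setminus A\neq\emptyset)\le\alpha,\qquad
\Pro_A(A\setminus\Delta_T\neq\emptyset)\le\beta,\label{err}\\
\sum_{i=1}^M\Exp_A[N_i(T)]\le K\,\Exp_A[T].\label{budget}
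\end{gather}
We denote by $\cJ_A$ the infimum of $\Exp_A[T]$ over this class. Limits are
taken as $\alpha,\beta\to0$. When $\ell<u$ we assume that
$|\log\alpha|/|\log\beta|\to r\in(0,\infty)$. When $\ell=u$ the rates are
arbitrary, and we set $r:=1$.

\section{A criterion for asymptotic optimality}\label{sec:crit}
In this section we fix the stopping and decision rules, derive a lower bound on
$\cJ_A$, and show that it is attained if the statistics grow linearly at the
right rates.

\subsection{Log-likelihood ratios}
The log-likelihood ratio (LLR) of source $i$ is
\[
\Lambda_i(n):=\sum_{m=1}^n\one\{i\in R(m)\}\,
\log\frac{f_{1i}(X_i(m))}{f_{0i}(X_i(m))},\qquad n\ge0 .
\]
The ordered LLRs are $\Lambda_{(1)}(n)\ge\cdots\ge\Lambda_{(M)}(n)$, with
$\Lambda_{(0)}:=\infty$ and $\Lambda_{(M+1)}:=-\infty$. When $A$ is the true set,
we orient the LLRs toward the truth and put
\[
(Y_i(n),\mu_i):=
\begin{cases}
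(\Lambda_i(n),\,I_i), & i\in A,\\
(-\Lambda_i(n),\,J_i), & i\notin A.
\end{cases}
\]
Let $\xi_i$ denote the increment of $Y_i$ produced by one observation. By
\eqref{KL}, the two densities of each source are mutually absolutely continuous,
so that $\Exp_A[\xi_i]=\mu_i$ and $\Exp_A[e^{-\xi_i}]=1$.

\subsection{Stopping and decision rules}
We use the rules of \cite{song,TFprob,TFord}. Let $k(n)$ be the number of
positive LLRs at time $n\ge0$. The estimate $\Delta_n$ consists of the sources
with the $(k(n)\vee\ell)\wedge u$ largest LLRs. Thus,
\begin{equation}\label{mle}
\Delta_n \text{ maximizes } \sum_{i\in D}\Lambda_i(n)\text{ over } D\in\cP .
\end{equation}
When $\ell=u$, the stopping time $T^R$ is the first $n\ge1$ such that
\[
\Lambda_{(\ell)}(n)-\Lambda_{(\ell+1)}(n)\ge|\log(\alpha\wedge\beta)|+\log(\ell(M-\ell)).
\]
When $\ell<u$, put $a:=|\log\beta|+\log M$ and $b:=|\log\alpha|+\log M$. Then
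$T^R$ is the first $n\ge1$ at which one of the following holds:
\begin{enumerate}[(S1)]
\item $\Lambda_{(\ell+1)}(n)\le-a$ and
$\Lambda_{(\ell)}(n)-\Lambda_{(\ell+1)}(n)\ge|\log\alpha|+\log((M-\ell)M)$;
\item $\ell\le k(n)\le u$ and $\Lambda_i(n)\notin(-a,b)$ for every $i\in[M]$;
\item $\Lambda_{(u)}(n)\ge b$ and
$\Lambda_{(u)}(n)-\Lambda_{(u+1)}(n)\ge|\log\beta|+\log(uM)$.
\end{enumerate}
For every sampling rule $R$, stopping at $T^R$ and deciding $\Delta_{T^R}$
satisfies \eqref{err}; see \cite[Section III-B]{TFprob} and
\cite[Theorems 3.1, 3.2]{song}. We call $R$ \textit{asymptotically optimal under}
$\Pro_A$ if this policy belongs to $\cC(\alpha,\beta,\ell,u,K)$ and
$\Exp_A[T^R]\sim\cJ_A$. If this holds for every $A\in\cP$, we call $R$
\textit{asymptotically optimal}.

\subsection{The lower bound and the target probabilities}
For $A\in\cP$ and $\bc\in[0,1]^M$, let
$\theta_A(\bc):=\min_{i\in A}c_iI_i$ and
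$\eta_A(\bc):=\min_{i\notin A}c_iJ_i$, and define
\begin{equation}\label{tA}
t_A(\bc):=\max\left\{
\frac{|\log\alpha|}{\theta_A(\bc)},\;
\frac{|\log\beta|}{\eta_A(\bc)},\;
\frac{|\log(\alpha\wedge\beta)|}{\theta_A(\bc)+\eta_A(\bc)}\right\},
\end{equation}
where the first term is included only if $|A|>\ell$, the second only if $|A|<u$,
and the third only if $0<|A|<M$. We call the included terms \textit{active};
there is always at least one. With $1/0:=\infty$, we have $t_A(\bc)<\infty$
exactly when all active denominators are positive. Let
$\cK:=\{\bc\in[0,1]^M:\sum_ic_i\le K\}$.

The next bound is the classical change-of-measure argument
\cite{chernoff,TFprob,KCG}.

\begin{proposition}\label{prop:lower}
Suppose that $\rho:=1-\alpha-\beta-(\log2)/|\log(\alpha\vee\beta)|$ is positive.
For a policy in $\cC(\alpha,\beta,\ell,u,K)$ with $\Exp_A[T]<\infty$, put
$q_i:=\Exp_A[N_i(T)]/\Exp_A[T]$. Then $\bq\in\cK$ and
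$\Exp_A[T]\ge\rho\,t_A(\bq)$. Consequently,
$\cJ_A\gtrsim\min_{\bc\in\cK}t_A(\bc)$.
\end{proposition}

\begin{IEEEproof}
By \eqref{budget}, $\bq\in\cK$. Let $D\in\cP\setminus\{A\}$,
$v:=\Pro_A(\Delta_T=A)$ and $w:=\Pro_D(\Delta_T=A)$. By Wald's identity, the left
side of the next display is the KL divergence of $\Pro_A$ from $\Pro_D$ on
$\cF_T$. The data processing inequality therefore gives
\[
\Exp_A[T]\sum_{i\in A\triangle D}q_i\mu_i
\;\ge\; v\log\frac vw+(1-v)\log\frac{1-v}{1-w}\;\ge\; v\,|\log w|-\log2 .
\]
By \eqref{err}, $v\ge1-\alpha-\beta$. Moreover, $w\le\alpha$ if
$A\setminus D\ne\emptyset$, and $w\le\beta$ if $D\setminus A\ne\emptyset$. Let $i$
and $j$ attain the minima in $\theta_A(\bq)$ and $\eta_A(\bq)$. The sets
$A\setminus\{i\}$, $A\cup\{j\}$ and $(A\setminus\{i\})\cup\{j\}$ belong to $\cP$
whenever the corresponding term of \eqref{tA} is active. Taking them as $D$
gives the claim.
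\end{IEEEproof}

The vector $\bc^*(A)$ of \textit{target probabilities} is any minimizer of $t_A$
over $\cK$ when $(|\log\alpha|,|\log\beta|)$ is replaced by $(r,1)$. This is the
max-min problem that defines $\bc^*(A)$ in \cite{TFprob,TFord}; its explicit
solution is discussed in the Appendix. A minimizer exists because $1/t_A$ is
continuous, and $t_A(\bc^*(A))<\infty$ because $(K/M,\ldots,K/M)\in\cK$. The
replacement changes $t_A(\bc)$ by a factor that is asymptotically independent of
$\bc$, uniformly in $\bc$. Hence,
\begin{equation}\label{LB}
\cJ_A\gtrsim t_A(\bc^*(A)).
\end{equation}

\subsection{The criterion}
From now on, a sampling rule does not depend on $\alpha,\beta$, and we let it run
forever.

\begin{proposition}\label{prop:crit}
Let $t_A(\bc)<\infty$, $\theta:=\theta_A(\bc)$ and $\eta:=\eta_A(\bc)$. Suppose
that for every $\epsilon\in(0,1)$ there is a $\Pro_A$-integrable $W\ge0$ such
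that, a.s.\ for all $n$,
\begin{equation}\label{linear}
Y_i(n)\ge(1-\epsilon)\theta n-W\quad(i\in A),\qquad
Y_i(n)\ge(1-\epsilon)\eta n-W\quad(i\notin A).
\end{equation}
Then $\Exp_A[T^R]\lesssim t_A(\bc)$.
\end{proposition}

\begin{IEEEproof}
Let $U:=\min_{i\in A}Y_i(n)$, $V:=\min_{i\notin A}Y_i(n)$ and $h:=2\log M$.
Suppose that, at time $n\ge1$, those of the inequalities
\begin{equation}\label{three}
U\ge|\log\alpha|+h,\qquad V\ge|\log\beta|+h,\qquad
U+V\ge|\log(\alpha\wedge\beta)|+h
\end{equation}
that correspond to active terms hold. Then the sources in $A$ have the $|A|$
largest LLRs, and $T^R\le n$. Indeed, the gap condition holds if $\ell=u$.
Otherwise (S1), (S2) or (S3) holds according as $|A|=\ell$, $\ell<|A|<u$ or
$|A|=u$.

Let $d>0$ be the smallest active denominator in \eqref{tA}. By \eqref{linear},
the required inequalities in \eqref{three} hold as soon as
$(1-\epsilon)n\ge t_A(\bc)+(2W+h)/d$. Therefore,
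\[
\Exp_A[T^R]\le1+\frac{t_A(\bc)+(2\,\Exp_A[W]+h)/d}{1-\epsilon}.
\]
Let $\alpha,\beta\to0$, so that $t_A(\bc)\to\infty$, and then let $\epsilon\to0$.
\end{IEEEproof}

\section{Ordering sampling rules}\label{sec:ord}
In this section we recall the rules of \cite{TFord}, state the theorem, and
isolate the property of these rules on which the proof rests.

\subsection{Formulation of an ordering sampling rule}
A design assigns to each $D\in\cP$ two sets $\hat G(D)\subseteq D$,
$\check G(D)\subseteq D^c$ and two real numbers $\hat N(D)$, $\check N(D)$ with
\[
|\hat G(D)|\le\hat N(D)\le|D|,\qquad |\check G(D)|\le\check N(D)\le|D^c|.
\]
We write $\hat\nu(D):=\hat N(D)-|\hat G(D)|$ and
$\check\nu(D):=\check N(D)-|\check G(D)|$.

\begin{definition}
The \textit{ordering sampling rule} with this design acts as follows. If
$\Delta_n=D$, then $R(n+1)$ consists of $\hat G(D)\cup\check G(D)$, the
\[
\lfloor\hat\nu(D)\rfloor+\one\{\hat Z_n\le\hat\nu(D)-\lfloor\hat\nu(D)\rfloor\}
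\]
sources of $D\setminus\hat G(D)$ with the smallest LLRs, and the
\[
\lfloor\check\nu(D)\rfloor+\one\{\check Z_n\le\check\nu(D)-\lfloor\check\nu(D)\rfloor\}
\]
sources of $D^c\setminus\check G(D)$ with the largest LLRs.
\end{definition}

Let $\cG_n\subseteq\cF_n$ be generated by the observations collected up to time
$n$ and the uniform variables of index less than $n$. Ties among the LLRs at
time $n$ are broken in any $\cG_n$-measurable way. Then $\Delta_n$ and
$\{T^R>n\}$ are $\cG_n$-measurable, and we set
\[
p_i(n):=\Pro_A\big(i\in R(n+1)\,\big|\,\cG_n\big).
\]

\subsection{A general design for asymptotic optimality}

\begin{theorem}\label{thm:main}
Assume \eqref{KL}. For each $D\in\cP$, let $\bc(D)\in[0,1]^M$ satisfy
$t_D(\bc(D))<\infty$. Let $R$ be an ordering sampling rule such that
\begin{equation}\label{design}
\sum_{i\in D\setminus\hat G(D)}c_i(D)\le\hat\nu(D),\qquad
\sum_{i\in D^c\setminus\check G(D)}c_i(D)\le\check\nu(D),\qquad\forall\,D\in\cP .
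\end{equation}
\begin{enumerate}[(i)]
\item For every $A\in\cP$, we have $\Exp_A[T^R]\lesssim t_A(\bc(A))$.
\item If also $\hat N(D)+\check N(D)\le K$ for all $D\in\cP$, then $R$ is
asymptotically optimal under $\Pro_A$ whenever $\bc(A)=\bc^*(A)$. In particular,
if $\bc(D)=\bc^*(D)$ for all $D\in\cP$, then $R$ is asymptotically optimal.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
See Section~\ref{sec:ao}.
\end{IEEEproof}

Part (ii) contains \cite[Proposition 4.2]{TFord}. That result assumes
\eqref{design} with $\bc=\bc^*$, together with strict upper bounds on
$\hat\nu(D)$ and $\check\nu(D)$. It also assumes that the increments of the LLRs
have finite moments of some order larger than
\[
\max_{D\in\cP}\left\{8,\;3\cdot2^{\lceil\hat\nu(D)\rceil-1}+1,\;
3\cdot2^{\lceil\check\nu(D)\rceil-1}+1\right\}.
\]
The default design of \cite{TFord} has $\hat N(D)=\sum_{i\in D}c_i^*(D)$ and
$\check N(D)=\sum_{i\notin D}c_i^*(D)$, with $\hat G(D)$ and $\check G(D)$
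consisting of the sources for which $c_i^*(D)=1$. It satisfies \eqref{design}
with equality, so it is asymptotically optimal.

\subsection{The comparison inequality}

\begin{lemma}\label{lem:compare}
Suppose that \eqref{design} holds. On $\{\Delta_n=D\}$, for every non-negative,
non-increasing function $g$,
\[
\sum_{i\in D}\big(p_i(n)-c_i(D)\big)\,g(\Lambda_i(n))\ge0,\qquad
\sum_{i\notin D}\big(p_i(n)-c_i(D)\big)\,g(-\Lambda_i(n))\ge0 .
\]
\end{lemma}

\begin{IEEEproof}
We prove the first inequality, the second being symmetric, and we omit the
arguments $n$ and $D$. The terms with $i\in\hat G$ are non-negative because
$p_i=1$. List $D\setminus\hat G$ as $i_1,\ldots,i_m$ by increasing LLR. For each
$k\le m$,
\[
\sum_{j\le k}p_{i_j}=k\wedge\hat\nu\ge\sum_{j\le k}c_{i_j},
\]
by the definition of the rule, the bound $c_i\le1$, and \eqref{design}. With
$g_k:=g(\Lambda_{i_k})$ and $g_{m+1}:=0$, summation by parts gives
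\[
\sum_{j=1}^m(p_{i_j}-c_{i_j})\,g_j
=\sum_{k=1}^m(g_k-g_{k+1})\sum_{j\le k}(p_{i_j}-c_{i_j})\ge0 .
\]
\end{IEEEproof}

\section{Consistency}\label{sec:cons}
In this section we fix $A\in\cP$ and bound the total time during which the
estimate is wrong,
\[
\tau_A:=\#\{n\ge0:\Delta_n\ne A\}.
\]
For $s\in(0,1)$, let $\psi_i(s):=1-\Exp_A[e^{-s\xi_i}]$. Then
\begin{equation}\label{psi}
0<\psi_i(s)<1,\qquad \lim_{s\downarrow0}\psi_i(s)/s=\mu_i .
\end{equation}
Positivity follows from the strict Jensen inequality, since $e^{-\xi_i}$ has mean
one and is not constant. The limit follows by monotone convergence, since
$(1-e^{-s\xi_i})/s$ increases to $\xi_i$ as $s\downarrow0$ and is bounded below by
the integrable variable $1-e^{-\xi_i}$.

For $C\subseteq[M]$, let $L_C(n):=\exp\{-s\sum_{k\in C}Y_k(n)\}$. The observations
at time $n+1$ are independent of each other and of $\cF_n$, so
\[
\Exp_A[L_C(n+1)\,|\,\cF_n]=L_C(n)\prod_{k\in C\cap R(n+1)}(1-\psi_k(s)).
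\]
Keeping only the factor of one source $i\in C$ and conditioning on $\cG_n$, we get
\begin{equation}\label{drift}
\Exp_A[L_C(n+1)\,|\,\cG_n]\le L_C(n)-\psi_i(s)\,p_i(n)\,L_C(n),\qquad i\in C .
\end{equation}

\begin{proposition}\label{prop:cons}
Under the hypotheses of Theorem~\ref{thm:main}(i), $\Exp_A[\tau_A]<\infty$.
\end{proposition}

\begin{IEEEproof}
Take $s=1/2$. Taking expectations in \eqref{drift} and telescoping gives
\[
\sum_{n\ge0}\Exp_A[p_i(n)L_C(n)]\le1/\psi_i(1/2),\qquad i\in C .
\]
Call source $i$ \textit{doubtful} at time $n$ if it belongs to a set $C$ with
$\sum_{k\in C}Y_k(n)\le0$, that is, with $L_C(n)\ge1$. Let $H(n)$ be the sum of
$p_i(n)$ over the doubtful sources. There are finitely many pairs $(i,C)$, so
$\sum_n\Exp_A[H(n)]<\infty$. It therefore suffices to show that $H(n)\ge\delta$
whenever $\Delta_n\ne A$, where $\delta$ is the smallest positive entry of the
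vectors $\bc(D)$, $D\in\cP$.

Suppose that $\Delta_n=D\ne A$. Since $t_D(\bc(D))<\infty$, we have
$\theta_D(\bc(D))>0$ if $D\supset A$, and $\eta_D(\bc(D))>0$ if $D\subset A$. If
neither set contains the other, one of these two numbers is positive. In every
case there is $j\in A\triangle D$ with $c_j(D)>0$. Moreover, all sources in
$A\triangle D$ are doubtful, because by \eqref{mle}
\[
\sum_{k\in A\triangle D}Y_k(n)=\sum_{k\in A}\Lambda_k(n)-\sum_{k\in D}\Lambda_k(n)\le0 .
\]

If $j\in D\setminus A$, then every $i\in D$ with $\Lambda_i(n)\le\Lambda_j(n)$ is
doubtful. Indeed, either $i\in A\triangle D$, or $i\in A$ and
$Y_i(n)+Y_j(n)=\Lambda_i(n)-\Lambda_j(n)\le0$. The first inequality of
Lemma~\ref{lem:compare}, with $g(x)=\one\{x\le\Lambda_j(n)\}$, gives
$H(n)\ge c_j(D)\ge\delta$.

If $j\in A\setminus D$, then in the same way every $i\notin D$ with
$\Lambda_i(n)\ge\Lambda_j(n)$ is doubtful. The second inequality, with
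$g(x)=\one\{x\le-\Lambda_j(n)\}$, gives $H(n)\ge\delta$.
\end{IEEEproof}

\section{Asymptotic optimality}\label{sec:ao}
In this section we verify the criterion of Proposition~\ref{prop:crit}. We use
Ville's inequality: a non-negative supermartingale $\{S_n\}$ satisfies
$\Pro(\sup_nS_n\ge x)\le\Exp[S_0]/x$ for every $x>0$.

\subsection{Linear growth of the LLRs}

\begin{proposition}\label{prop:growth}
Let $R$ be an ordering rule with $\Exp_A[\tau_A]<\infty$. Let
$\emptyset\ne B\subseteq[M]$, and let $c_i\in[0,1]$, $i\in B$, be such that, for all
$n\ge0$ and $s\in(0,1)$,
\begin{equation}\label{dom}
\sum_{i\in B}(p_i(n)-c_i)\,e^{-sY_i(n)}\ge0\quad\text{on }\{\Delta_n=A\}.
\end{equation}
Put $\lambda:=\min_{i\in B}c_i\mu_i$. Then, for every $\epsilon\in(0,1)$, there is a
$\Pro_A$-integrable $W\ge0$ such that
$Y_i(n)\ge(1-\epsilon)\lambda n-W$ a.s.\ for all $n\ge0$ and $i\in B$.
\end{proposition}

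\begin{IEEEproof}
By \eqref{psi}, we can fix $s$ such that $\psi_i(s)\ge(1-\epsilon)s\mu_i$ for all
$i\in B$. Then $c_i\psi_i(s)\ge\kappa:=(1-\epsilon)s\lambda$. Define
\[
\Phi(n):=\sum_{i\in B}\frac{e^{-sY_i(n)}}{\psi_i(s)} .
\]
By \eqref{drift} with $C=\{i\}$,
\[
\Exp_A[\Phi(n+1)\,|\,\cG_n]\le\Phi(n)-\sum_{i\in B}p_i(n)\,e^{-sY_i(n)} .
\]
The right side never exceeds $\Phi(n)$. On $\{\Delta_n=A\}$, by \eqref{dom}, it is
at most
\[
\Phi(n)-\sum_{i\in B}c_i\,e^{-sY_i(n)}\le(1-\kappa)\,\Phi(n)\le e^{-\kappa}\,\Phi(n).
\]
Let $\Gamma(n):=\#\{0\le m<n:\Delta_m=A\}$. Since $\Gamma(n+1)$ is
$\cG_n$-measurable, $e^{\kappa\Gamma(n)}\Phi(n)$ is a non-negative
$\{\cG_n\}$-supermartingale. Its supremum $S$ satisfies $S\ge\Phi(0)\ge1$ and, by
Ville's inequality, $\Pro_A(\log S\ge x)\le\Phi(0)e^{-x}$. Hence $\log S$ is
non-negative and integrable. Finally, $\psi_i(s)<1$ and $\Gamma(n)\ge n-\tau_A$
give
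\[
e^{-sY_i(n)}\le\Phi(n)\le S\,e^{-\kappa(n-\tau_A)},
\]
which is the claim with $W:=(\log S+\kappa\tau_A)/s$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
(i) Fix $A\in\cP$. By Proposition~\ref{prop:cons}, $\Exp_A[\tau_A]<\infty$.
Lemma~\ref{lem:compare}, with $D=A$ and $g(x)=e^{-sx}$, gives \eqref{dom} with
$c_i=c_i(A)$, both for $B=A$ and for $B=A^c$. Proposition~\ref{prop:growth},
applied to those of the two sets that are non-empty, gives \eqref{linear}. The
claim follows from Proposition~\ref{prop:crit}.

(ii) By (i), $T^R$ is a.s.\ finite under every $\Pro_A$. Since
$\sum_ip_i(n)=\hat N(\Delta_n)+\check N(\Delta_n)\le K$,
\[
\sum_{i=1}^M\Exp_A[N_i(T^R)]
=\sum_{n\ge0}\Exp_A\Big[\one\{T^R>n\}\sum_{i=1}^Mp_i(n)\Big]\le K\,\Exp_A[T^R].
\]
Thus the policy belongs to $\cC(\alpha,\beta,\ell,u,K)$. If $\bc(A)=\bc^*(A)$, then
(i) and \eqref{LB} give
$\cJ_A\le\Exp_A[T^R]\lesssim t_A(\bc^*(A))\lesssim\cJ_A$.
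\end{IEEEproof}

\subsection{Convergence of the sampling frequencies}
The proof of the main theorem is complete. For comparison, we show that the same
argument also gives the convergence of the frequencies $\pi_i(n):=N_i(n)/n$, which
is the central step \cite[Theorem 6.1]{TFord} of the original proof. Second
moments suffice. We treat the sources in $A$; those in $A^c$ are symmetric.

\begin{corollary}
Let $R$ be an ordering rule with $\Exp_A[\tau_A]<\infty$. Put
$B:=A\setminus\hat G(A)$, $\nu:=\hat\nu(A)$, and
$c_i:=\nu/(I_i\sum_{j\in B}1/I_j)$ for $i\in B$. Under $\Pro_A$, $\pi_i(n)\to1$
completely for $i\in\hat G(A)$. If $c_i\le1$ and $\Exp_A[\xi_i^2]<\infty$ for all
$i\in B$, then $\pi_i(n)\to c_i$ completely for all $i\in B$.
\end{corollary}

\begin{IEEEproof}
If $W$ is integrable, then $W/n\to0$ completely. So the first claim follows from
$N_i(n)\ge n-\tau_A$.

Since $c_i\le1$ and $\sum_{i\in B}c_i=\nu$, the summation by parts in
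Lemma~\ref{lem:compare} gives \eqref{dom}. The product $c_iI_i$ is constant on
$B$, so Proposition~\ref{prop:growth} gives
$\Lambda_i(n)\ge(1-\epsilon)c_iI_in-W$ for $i\in B$. The increments collected from
source $i$, continued by independent copies if there are finitely many, are iid
by the optional skipping theorem \cite{doob}. A random walk with negative drift
and square-integrable steps has an integrable supremum \cite{KW}. Hence
$\Lambda_i(n)\le(1+\epsilon)I_iN_i(n)+W'$ for all $n$, with $W'$ integrable. As
$\epsilon$ is arbitrary, $\sum_n\Pro_A(\pi_i(n)<c_i-\delta)<\infty$ for every
$\delta>0$. On the other hand,
\[
\sum_{i\in B}N_i(n)\le M\tau_A+\sum_{m=0}^{n-1}
\Big(\lfloor\nu\rfloor+\one\{\hat Z_m\le\nu-\lfloor\nu\rfloor\}\Big),
\]
so Hoeffding's inequality gives
$\sum_n\Pro_A(\sum_{i\in B}\pi_i(n)>\nu+\delta)<\infty$. Since
$\sum_{i\in B}c_i=\nu$, the two bounds prove the second claim.
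\end{IEEEproof}

The quick consistency assumed in \cite[Theorem 6.1]{TFord} implies
$\Exp_A[\tau_A]<\infty$, and the design condition there says that $c_i<1$ on $B$.
Thus the corollary contains that theorem.

\section{Comparison with existing ordering sampling rules}\label{sec:comp}
The rules of \cite{TFord} add two features to the deterministic rules of
\cite{cohen,huang}: randomization, and the sets $\hat G,\check G$ of sources that
are always sampled. The second feature is not needed. Indeed, the design
\[
\hat G(D)=\check G(D)=\emptyset,\qquad
\hat N(D)=\sum_{i\in D}c_i^*(D),\qquad \check N(D)=\sum_{i\notin D}c_i^*(D)
\]
satisfies the hypotheses of Theorem~\ref{thm:main}(ii), even when some
$c_i^*(D)$ equal $1$.

If all the numbers $\hat N(D),\check N(D)$ above are integers, this rule is
deterministic. It samples the $\hat N(\Delta_n)$ smallest LLRs in $\Delta_n$ and
the $\check N(\Delta_n)$ largest LLRs outside $\Delta_n$. Its asymptotic
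optimality for $\ell=u$ is the conjecture of \cite{huang}, in the form given in
\cite[Section VII]{TFord}. It is confirmed there under a moment condition, when
each of the default sets $\hat G(D),\check G(D)$ is either empty or as large as
possible. Theorem~\ref{thm:main} removes both restrictions.

\section{Conclusion}\label{sec:concl}
We have shown that ordering sampling rules are asymptotically optimal whenever
the KL numbers are positive and finite and the budget on each side of the estimate
covers the target probabilities. The proof of the upper bound uses the rule only
through Lemma~\ref{lem:compare}, which holds with equality for a rule that samples
with the target probabilities. It therefore treats ordering and probabilistic
rules together. For the same reason, it does not explain the advantage of
ordering rules in the simulations of \cite{TFord}. That would require a
higher-order analysis, such as the one in \cite{lalley}.

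\appendix[Closed form of the target probabilities]
Theorem~\ref{thm:main} does not use a formula for $\bc^*(A)$. Here we check the
formulas listed in \cite[Appendix A]{TFord}, where they are quoted from
\cite{TFprob}. They give a minimizer except in one boundary case and its mirror
image.

Replacing $\bc$ by the vector with entries $\theta_A(\bc)/I_i$ on $A$ and
$\eta_A(\bc)/J_i$ on $A^c$ preserves $t_A$ and increases no entry. So it suffices
to maximize $1/t_A$ over
\[
Q:=\{(\theta,\eta)\in[0,I^*]\times[0,J^*]:\hat k\theta+\check k\eta\le K\},
\]
where $I^*:=\min_{i\in A}I_i$, $J^*:=\min_{i\notin A}J_i$,
$\hat k:=\sum_{i\in A}1/I_i$ and $\check k:=\sum_{i\notin A}1/J_i$. In the notation of
\cite{TFord}, $x(A)=\theta/I^*$ and $y(A)=\eta/J^*$. If $A=\emptyset$ or $A=[M]$,
there is only one coordinate, and the listed formula maximizes it. Suppose that
$0<|A|<M$. Let $P_\theta$ be the point of $Q$ obtained by maximizing first $\theta$
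and then $\eta$, and let $P_\eta$ be obtained in the reverse order. The sum
$\theta+\eta$ is largest at $P_\theta$ if $\hat k\le\check k$, and at $P_\eta$ if
$\hat k\ge\check k$.

\begin{enumerate}[(a)]
\item If $\ell=u$, the objective is $\theta+\eta$. The listed point is $P_\theta$ if
$\hat k\le\check k$ and $P_\eta$ otherwise, which is optimal.

\item If $\ell<|A|<u$, the objective is $(\theta/r)\wedge\eta$. The listed point is
the last point of $Q$ on the ray $\theta=r\eta$, which is optimal.

\item If $|A|=\ell<u$ and $r\le1$, the objective is $\eta$, and the listed point
maximizes it.

\item If $|A|=\ell<u$ and $r>1$, the objective is $\eta\wedge((\theta+\eta)/r)$.
The listed point is the last point of $Q$ on the ray $\theta=(r-1)\eta$, unless
that point has $\eta<J^*$ and leaves part of the budget unspent, in which case it
is $P_\theta$. There are three possibilities for the listed point.
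\begin{itemize}
\item $\eta=J^*$. The point is on the ray or equals $(I^*,J^*)$, so it is optimal.
\item $\eta<J^*$ and $\hat k\le\check k$. The budget is exhausted, and the
objective equals $(\theta+\eta)/r$. If the point is $P_\theta$, it is optimal. If it
is on the ray, a better point would have larger $\eta$ and larger $\theta+\eta$, so
its cost $\hat k(\theta+\eta)+(\check k-\hat k)\eta$ would exceed $K$. Hence it is
again optimal.
\item $\eta<J^*$ and $\hat k>\check k$. Moving a little of the budget from $\theta$
to $\eta$ increases both $\eta$ and $\theta+\eta$, so the listed point is
\textit{not} optimal. The point $P_\eta$ maximizes both quantities and should be
used instead.
\end{itemize}

\item If $|A|=u>\ell$, exchange the roles of $A$ and $A^c$ in (c) and (d), and
replace $r$ by $1/r$.
\end{enumerate}

All listed points have finite $t_A$. Thus Theorem~\ref{thm:main} applies to
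designs built from the listed formulas, and it gives asymptotic optimality under
every $\Pro_A$ outside the exceptional case.

In the exceptional case the formulas must be changed, as the following example
shows. Let $M=3$, $\ell=2$, $u=3$, $K=1$, $r=2$, $A=\{1,2\}$, and take Gaussian
sources with $I_i=J_i=1$. The minimizer is $(0,0,1)$, so
$\cJ_A\sim2|\log\beta|$ by Theorem~\ref{thm:main}. The listed formula gives
$(1/3,1/3,1/3)$. The default rule built from it has $p_3(n)=1/3$ on
$\{\Delta_n=A\}$, and so Proposition~\ref{prop:lower} gives
\[
\rho\,|\log\beta|\le\Exp_A[N_3(T^R)]\le\Exp_A[T^R]/3+\Exp_A[\tau_A].
\]
By Proposition~\ref{prop:cons}, that rule has $\Exp_A[T^R]\gtrsim3|\log\beta|$.

\end{document}
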